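\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\fn}{\mathfrak N}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Disjoint augmenting paths in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-bipartite version of the Erd\H{o}s--Menger theorem. Let $M$ be a matching in a graph of any cardinality, and suppose that no $M$-alternating ray contains infinitely many vertices of uncountable degree. Then there is a family $\cp$ of disjoint finite $M$-augmenting paths after whose application no augmenting path is left, and there is a set, consisting of at most two vertices from each path in $\cp$, that meets all $M$-augmenting paths. This contains both Aharoni's infinite version of Tutte's theorem and Menger's theorem for countable digraphs. It yields structural duality theorems for terminal paths in countable bidirected graphs, for directed $A$-paths, and for odd $A$-paths.
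\end{abstract}

\maketitle

\section{History of the problem}

K\"onig's theorem on bipartite matchings has two classical extensions. Menger's theorem replaces edges by paths, and Tutte's theorem gives up bipartiteness. Both have infinite versions of the kind proposed by Erd\H{o}s, in which an equality between numbers is replaced by a structural condition. The first was proved by Aharoni \cite{A87} for countable digraphs, and by Aharoni and Berger \cite{AB} in general.

\begin{theorem}\label{menger}
For any two vertex sets $A,B$ in a digraph, there is a family of disjoint $A$--$B$ paths from each of which one vertex can be chosen so that the chosen vertices separate $A$ from $B$.
\end{theorem}

The second was proved by Aharoni \cite{A88}, following work of Steffens \cite{Ste} on the countable case and the solution of the bipartite case \cite{ANS,A84}. We give it in the form used in \cite{ABGS}. A path is \emph{$M$-augmenting} if it is finite, its edges lie alternately outside and inside the matching $M$, and its two ends are not covered by $M$. A matching with no augmenting path is called \emph{strongly maximal}.

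\begin{theorem}\label{tutte}
Every graph has a strongly maximal matching.
\end{theorem}

The two theorems concern special cases of one problem: \emph{given a matching $M$, pack disjoint $M$-augmenting paths}. If the graph is bipartite, then directing its edges from one side to the other and contracting $M$ turns this into Menger's problem. If $M$ is empty, it is the matching problem.

In finite graphs the general problem is no harder than its case $M=\emptyset$. One takes a maximum matching $N$, and reads the paths off $M\sd N$. Reductions to matchings of this type give Gallai's theorem on $A$-paths \cite{Gal}, Kriesell's theorem on directed $A$-paths \cite{Kri}, and the theorem of Geelen, Gerards, Reed, Seymour and Vetta on odd $A$-paths \cite{GGRSV}. The general problem is the same as that of packing terminal paths in bidirected graphs, studied by Nickel \cite{Nic}. In bidirected graphs Menger's theorem in its usual form is false, even in the finite case \cite{BGGJR}.

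In infinite graphs this reduction breaks down, because $M\sd N$ may contain rays. Suppose, for instance, that a private $M$-alternating ray is attached to every uncovered vertex. This creates no new augmenting paths. Yet switching along all these rays produces a perfect matching, which tells us nothing about the paths. Rays were the obstacle between K\"onig's theorem and Theorem \ref{menger}, and in non-bipartite graphs they have to be faced together with odd cycles. To our knowledge the problem has not been solved even for countable graphs. For undirected $A$-paths it was raised by Jo\'o \cite{Joo}.

Call a vertex \emph{heavy} if its degree is uncountable. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a matching in a graph $G$, and suppose that no $M$-alternating ray contains infinitely many heavy vertices. Then there exists a family $\cp$ of disjoint $M$-augmenting paths such that:
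\begin{enumerate}
\item The matching $M\sd\bigcup_{P\in\cp}E(P)$ is strongly maximal.
\item $|\cq\setminus\cp|\le|\cp\setminus\cq|$ for every family $\cq$ of disjoint $M$-augmenting paths.
\item Some set consisting of at most two vertices from each path in $\cp$ meets all $M$-augmenting paths.
\end{enumerate}
\end{theorem}

A triangle with $M=\emptyset$ shows that two vertices may be needed in (3). The hypothesis holds in all countable graphs, and in all graphs when $M=\emptyset$. The theorem will be derived from a statement that has no hypothesis.

\begin{theorem}\label{allgraphs}
For every matching $M$ in any graph there is a strongly maximal matching $N$ such that every ray in $M\sd N$ contains infinitely many heavy vertices.
\end{theorem}

Here are some consequences. In a \emph{bidirected graph} each end of each edge carries a sign, and a path has to use ends of opposite signs at each of its internal vertices. Digraphs are a special case. An \emph{$A$-path} is a non-trivial path that meets the vertex set $A$ precisely in its ends.

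\begin{corollary}\label{applications}
Let $H$ be a bidirected graph (respectively, an undirected graph), and let $A\subseteq V(H)$. Suppose that no ray in the underlying graph of $H-A$ contains infinitely many vertices that are heavy in $H$. Then there is a family $\cp$ of disjoint $A$-paths (respectively, $A$-paths of odd length) satisfying (2) and (3) with respect to such paths.
\end{corollary}

\begin{proof}
Replace each $v\notin A$ by an edge $v^+v^-$, and let $M$ be the set of these edges. In the bidirected case, attach each edge end at $v$ to $v^+$ or to $v^-$, according to its sign. In the undirected case, place a copy of $H$ on $A$ and the vertices $v^+$, and a copy of $H-A$ on the vertices $v^-$. In both cases the paths in question correspond to the $M$-augmenting paths, and disjointness is preserved.
\end{proof}

We have not been able to remove the hypothesis from Theorem \ref{main}. Thus our theorem contains all of Theorem \ref{tutte} and the countable case of Theorem \ref{menger}, but not all of Theorem \ref{menger}.

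The plan of the proof is that of \cite{AB}, parts of which go back to \cite{PS,ANS,A84,A87,A88}. From there we take the ideas of waves, hindrances, safe linking, ladders, popular vertices and imaginary edges. Singular cardinals are treated by Shelah's compactness argument \cite{She}. The main new step is the safe linking of one point in the presence of odd cycles (Section \ref{secsafe}). The treatment of uncountable cardinals is shortened by the use of elementary submodels. Neither Theorem \ref{menger} nor Theorem \ref{tutte} is used; from matching theory we need only Edmonds' theorem on alternating forests in finite graphs.

\section{Notation}

\subsection{Matchings}
Graphs may have parallel edges. Paths are finite, and a \emph{ray} is a one-way infinite path. Let $N$ be a matching. A vertex that is not covered by $N$ is \emph{exposed}. A set of vertices is \emph{$N$-closed} if no edge of $N$ leaves it. We write $N[X]$ for the set of edges of $N$ inside $X$. An \emph{even $N$-path} is an $N$-alternating path with an even number of edges, whose first edge, if there is one, is not in $N$. To \emph{switch} along $R$ is to replace $N$ by $N\sd E(R)$.

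\subsection{Systems}
A \emph{system} is a triple $\Gamma=(G,M,B)$, where $M$ is a matching in the graph $G$ and $B$ is a set of $M$-exposed vertices. We write $V=V(\Gamma)$ for $V(G)$. The vertices covered by $M$ are called \emph{inner}, and the others are \emph{terminals}. The set of terminals outside $B$ is denoted by $A=A(\Gamma)$. The vertices of $B$ are those that we shall be allowed to leave uncovered.

For $X\subseteq V$ let $\Gamma[X]=(G[X],M[X],B\cap X)$, and let $\Gamma-X=\Gamma[V\setminus X]$. Note that a vertex that loses its $M$-partner joins $A$.

The \emph{inner components} of $\Gamma$ are the components of the graph induced on the inner vertices. If they are all countable, then $\Gamma$ is \emph{tame}. This property passes to $\Gamma[X]$. Every $M$-alternating ray has a tail inside one inner component.

\subsection{Threads}
A \emph{pair} $(W,N)$ consists of a set $W\subseteq V$ and a matching $N$ in $G[W]$. Its \emph{remainder} is $\Gamma-W$. Its \emph{threads} are the non-trivial components of
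\[
M\sd\bigl(N\cup M[V\setminus W]\bigr).
\]
The pair is \emph{admissible} if all threads are finite. A \emph{tip} is a vertex outside $W$ whose $M$-partner is in $W$. Every tip is an end of a thread, and no other vertex outside $W$ lies on a thread. A thread joining two tips is a \emph{bridge}.

\begin{definition}
A \emph{partial solution} is an admissible pair $(W,N)$ that has only finitely many bridges, and in which $N$ covers $W\setminus B$. If $W=V$ then $N$ is a \emph{solution}, and $\Gamma$ is \emph{solvable}.
\end{definition}

The following facts are immediate, and will be used without reference.

\begin{observation}
Let $(W,N)$ be a pair.
\begin{enumerate}
\item If we restrict it to an $N$-closed subset of $W$, or delete vertices outside $W$, then each new thread is contained in an old one. The second operation creates no bridges.
\item Finite changes in $W$, in $N$ or in the vertex set preserve the property of being admissible with finitely many bridges.
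\item If $X$ is $M$-closed and $N$-closed, then each thread lies in $X$ or avoids $X$. If $(W,N)$ is a partial solution, it then induces partial solutions of $\Gamma[X]$ and of $\Gamma-X$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{compose}
Let $(W,N)$ be an admissible pair with finitely many bridges, and let $(W',N')$ be an admissible pair in $\Gamma-W$. Then $(W\cup W',N\cup N')$ is admissible, and each of its bridges contains a bridge of one of the two pairs.
\end{lemma}

\begin{proof}
A thread $T$ of the union is formed by joining threads of the two pairs, alternately, at tips of the first pair. If $T$ were infinite, it would contain infinitely many bridges of the first pair. If $T$ is a bridge, then every thread of the first pair in it is a bridge, and if there is no such thread then $T$ is a bridge of the second pair.
\end{proof}

\section{Waves and hindrances}

\subsection{Barriers}

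\begin{definition}
A \emph{barrier} is a triple $(W,S,N)$, where $(W,N)$ is a pair, $S\subseteq W$, and the components of $G[W\setminus S]$, called \emph{cells}, satisfy:
\begin{itemize}
\item[(B1)] No vertex of a cell is in $B$ or has a neighbor outside $W$.
\item[(B2)] In each cell $C$ the matching $N[C]$ misses exactly one vertex, the \emph{base} of $C$. Every vertex of $C$ is reached from the base by an even $N$-path in $C$.
\item[(B3)] $N$ matches every vertex of $S$ to the base of a cell.
\end{itemize}
The edge of $N$ at a base is the \emph{base edge} of the cell. A cell without a base edge is \emph{spare}. An admissible barrier is a \emph{wave}, and a wave with a spare cell is a \emph{hindrance}. A system is \emph{hindered} if it has a hindrance, and \emph{loose} if it has no non-empty wave.
\end{definition}

We often refer to a barrier by its vertex set. Switching along an even path from the base of a cell $C$ to a vertex $x\in C$ preserves (B2), with $x$ as the new base. Indeed, for each $v\in C$ the new matching differs finitely from a perfect matching of $C-v$.

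An $N$-alternating path or ray is \emph{descending} if it starts at the base of a spare cell, or starts at a vertex of $S$ with its $N$-edge.

\begin{lemma}\label{trap}
A descending path or ray stays in $W$. It enters cells only along base edges, and enters $S$ only from cells, along edges outside $N$. In particular, it visits each cell at most once, and all its vertices after the first are covered by $N$.
\end{lemma}

\begin{proof}
Having passed the base of a cell, it can leave the cell only along an edge outside $N$. By (B1) it then arrives in $S$, and by (B3) its next edge is a base edge.
\end{proof}

Switching along a descending path from a spare cell to a vertex $x$, ending with an edge of $N$, gives a barrier with the same cells in which $x$ is an exposed base. The vertices reached by descending paths from some given spare cells and vertices of $S$ form a barrier, which is said to be \emph{generated} by them.

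By (B1), the $M$-partner of a tip lies in $S$. So the thread starting at a tip descends from its second vertex on. This gives:

\begin{corollary}\label{tips}
In a wave, the thread starting at a tip ends at a vertex of $A$ that lies in a cell. Hence a wave has no bridges, and a wave without spare cells is a partial solution.
\end{corollary}

An $N$-exposed vertex is \emph{stuck} if no $N$-augmenting path starts at it, and no even $N$-path (not even a trivial one) leads from it to $B$.

\begin{lemma}\label{edmonds}
Let $N$ be a matching and $Z$ a set of stuck vertices. Let $D$ be the set of ends of even $N$-paths starting in $Z$, and $S$ the set of neighbors of $D$ outside $D$. Then $(D\cup S,S,N[D\cup S])$ is a barrier, and $Z$ is the set of bases of its spare cells.
\end{lemma}

\begin{proof}
For finite graphs this is Edmonds' theorem \cite{Edm}; see also \cite[Section 9.1]{LP}. Apply it to $G[Y]$ for all finite $N$-closed sets $Y$. Each component $C$ of $G[D]$ is a directed union of the resulting cells. Hence at most one vertex of $C$ is missed by $N[C]$, and $N$ matches $S$ into $D$. On an even path from $Z$ to $C$ the vertices of $S$ are at odd distance from the start, so the first vertex $x$ of the path in $C$ is in $Z$ or is matched to $S$. This $x$ is the base of every finite cell containing it, and (B2) follows.
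\end{proof}

In particular, if $(V,N)$ is admissible and has a stuck vertex, then $\Gamma$ is hindered.

\subsection{Unions of waves}
An $N$-alternating ray in a barrier is \emph{ascending} if it enters infinitely many vertices of $S$ along edges of $N$. Read backwards from such a vertex, it descends. Suppose that an ascending ray starts with an edge of $N$. Then it starts in a cell, visits each cell at most once, and leaves it along the base edge. Switching along it gives a barrier with the same cells, in which the first vertex of the ray in each cell is the new base, and the first cell is spare.

\begin{lemma}\label{switch}
Suppose that every ray contained in a thread of a barrier $(W,S,N)$ is ascending. Then there is a wave $(W,S,N')$.
\end{lemma}

\begin{proof}
A descending ray is not ascending, so no thread is a double ray. By Lemma \ref{trap}, each infinite thread starts at a covered vertex, and hence with an edge of $N$. Different infinite threads meet different cells, since they use their base edges. Switch along all of them. This removes the infinite threads and does not affect the others.
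\end{proof}

\begin{lemma}\label{union}
For each $\xi<\zeta$ let $(W_\xi,S_\xi,N_\xi)$ be a wave in $\Gamma-\bigcup_{\eta<\xi}W_\eta$. Then the union of these waves is a barrier in which every ray contained in a thread is ascending. If $\zeta$ is finite, the union is a wave.
\end{lemma}

\begin{proof}
By (B1), an edge between $W_\eta$ and $W_\xi$, where $\eta<\xi$, has an end in $S_\eta$. So the union is a barrier. A ray in a thread has no tail in a single $W_\xi$. Since the indices cannot decrease forever, it passes infinitely often from some $W_\eta$ to a later wave. It does so along an edge of $M$, from a vertex of $S_\eta$ that it entered along an edge of $N_\eta$. The last statement follows from Lemma \ref{compose} and Corollary \ref{tips}.
\end{proof}

It follows that the remainder of a wave in an unhindered system is unhindered. Removing non-empty waves as long as possible, and applying the last two lemmas, we get:

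\begin{corollary}\label{maxwave}
Every system has a wave with a loose remainder.
\end{corollary}

\begin{lemma}\label{onevertex}
If $\Gamma$ is unhindered and $\Gamma-v$ is hindered, then $\Gamma$ has a wave $(W,S,N)$ with $v\in S$. In particular, if $\Gamma$ is loose then $\Gamma-v$ is unhindered for every vertex $v$.
\end{lemma}

\begin{proof}
Take a hindrance in $\Gamma-v$ that is generated by one spare cell. It is not a hindrance in $\Gamma$, so $v$ has a neighbor $x$ in a cell. Make $x$ an exposed base by switching along a descending path, match it to $v$, and add $v$ to $S$.
\end{proof}

\section{A Hall-type theorem}

\begin{definition}
A system is \emph{good} if it has a partial solution with an unhindered remainder.
\end{definition}

Unhindered systems are good. By Corollary \ref{maxwave} and Lemma \ref{compose}, the remainder in the definition may be taken to be loose. By Lemma \ref{compose}, a system having a partial solution with a good (or solvable) remainder is itself good (or solvable).

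\begin{theorem}[the solvability theorem]\label{hall}
Every good tame system is solvable.
\end{theorem}

The proof occupies Sections \ref{secsafe}--\ref{secproof}. We first deduce the theorems of the introduction from it.

\begin{proof}[Proof of Theorem \ref{allgraphs}]
Let $M_0$ be the set of edges of $M$ that have no heavy end. The system $(G,M_0,\emptyset)$ is tame. Take a wave in it with a loose remainder, and add a solution of the remainder. By Lemma \ref{compose} we obtain a matching $N$ for which $M_0\sd N$ has no infinite component. The $N$-exposed vertices are bases of spare cells, so by Lemma \ref{trap} there is no $N$-augmenting path. A ray in $M\sd N$ with only finitely many heavy vertices would have a tail in $M_0\sd N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{allgraphs} there is a strongly maximal matching $N_0$ such that all components of $M\sd N_0$ are finite. Let $\cp$ be the set of those that are $M$-augmenting paths, and let $N$ be obtained from $M$ by switching along them. Every other component has equally many edges in $M$ and in $N_0$. Suppose that $R$ is an $N$-augmenting path. Switch $N$ along $R$, and along all the other components that avoid $R$. The resulting matching arises from $N_0$ by removing finitely many edges and adding more. This contradicts the strong maximality of $N_0$, and proves (1).

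Suppose that $|\cq\setminus\cp|>|\cp\setminus\cq|$. If $\cp\setminus\cq$ is finite, we can replace it by a larger finite part of $\cq\setminus\cp$. If it is infinite, some path in $\cq\setminus\cp$ avoids all paths of $\cp$. Both cases contradict (1), so (2) holds.

For (3), apply Lemma \ref{edmonds} in $(G,M,\emptyset)$ to the set of all $N$-exposed vertices, obtaining sets $D$ and $S$. For an end $a$ of a path $P\in\cp$, traverse $P$ from $a$. Let $z(a)$ be the last vertex of $S$ that is entered along an edge of $N$, and let $z(a)=a$ if there is none. We show that the set $Z$ of all vertices $z(a)$ is as required. A \emph{port} of a cell is a terminal in it, or a vertex of $S$ whose $M$-partner is in it.

\begin{assertion}\label{ports}
$Z$ contains all terminals outside $D$, all vertices of $S$ that are not ports, and all ports of any given cell except at most one.
\end{assertion}

A terminal $a\notin D$ is an end of a path in $\cp$, and $z(a)=a$ by Lemma \ref{trap}. If $s\in S$ is not a port, then its $N$-edge is not in $M$, and so lies on some $P\in\cp$. Traverse $P$ so that it enters $s$ along this edge. If $P$ later entered $S$ along another edge of $N$, then by Lemma \ref{trap} the vertex following $s$ would be in a cell, and $s$ would be a port. So $s\in Z$.

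Now let $x\notin Z$ be a port of a cell $C$. If $x$ is on no path of $\cp$, then either $C$ is spare and $x$ is its base, or the base edge of $C$ is in $M$ and ends at $x$. If $x$ lies on $P\in\cp$, traverse $P$ in the direction that starts at $x$ (if $x$ is a terminal) or leaves $x$ along its $M$-edge. Since $x\notin Z$, the path later enters $S$ along an edge of $N$. By Lemma \ref{trap}, the base edge of $C$ lies on $P$, and $x$ is found by following $P$ along this edge into $C$ until it ends or leaves $C$. In all cases $C$ determines $x$. This proves the assertion.

Suppose that an $M$-augmenting path avoids $Z$. It starts at a port of a cell. Having come into a cell through a port, it can neither end in the cell nor leave it along an edge of $M$, since either would need a second port. So it goes on to a vertex of $S$ along an edge outside $M$. This vertex is a port, and the path comes through it into a cell again. Hence the path never ends, a contradiction.
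\end{proof}

\section{Safely linking one point}\label{secsafe}

In this section we prove the countable case of Theorem \ref{hall}. Say that a partial solution \emph{links} a vertex $a\in A$ if $a$ is covered and its thread does not end at a tip. This thread is then an $M$-augmenting path.

\begin{lemma}\label{safe}
Let $\Gamma$ be countable and loose, and let $a\in A$. Then $a$ is linked by a partial solution that has no bridges and whose remainder is unhindered.
\end{lemma}

Here is the idea. As in \cite{A87,AB}, we set aside more and more edges of $M$ for the use of $a$, and collect the waves that their removal creates. In a digraph these waves are dead ends for $a$. With odd cycles present they are not, since an alternating path from $a$ may cross a wave and come out. We therefore let $a$ explore through the waves as well. The point is that the part of the waves lying behind the tips is still a dead end, as long as $a$ cannot be linked.

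\begin{proof}
Assume that there is no such partial solution. We construct increasing sequences of sets $F_n$, each the vertex set of $n$ edges of $M$, and of waves $(U_n,S_n,L_n)$ in $\Gamma-a-F_n$. These waves will have no spare cells, and their remainders $\Gamma_n$ will be loose. Let $F_0=\emptyset$; the wave $U_0$ exists by Lemma \ref{onevertex} and Corollary \ref{maxwave}. Write
\[
W_n=U_n\cup F_n\cup\{a\},\qquad N_n=L_n\cup M[F_n].
\]
Thus $a$ is the only $N_n$-exposed vertex in $W_n$. A vertex is \emph{even at stage $n$} if an even $N_n$-path in $G[W_n]$ leads to it from $a$. An \emph{exit} is a vertex of $\Gamma_n$ adjacent to an even vertex.

We shall prove that every exit $z$ has an $M$-partner $z'$ in $\Gamma_n$, and that $\Gamma_n-z-z'$ is unhindered. Granting this, take the first exit $z$ in a fixed enumeration of $V$ of type at most $\omega$. Let $F_{n+1}=F_n\cup\{z,z'\}$, and obtain $U_{n+1}$ by adding to $U_n$ a wave of $\Gamma_n-z-z'$ with a loose remainder. If there is no exit, nothing is changed from this stage on.

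Fix $n$. We refer to the tips of $U_n$ as the \emph{old tips}. Let $\Delta=\Delta_n$ be the part of the wave $U_n$ that is generated by their $M$-partners. The neighbors of a cell of $\Delta$, outside that cell, lie in $(S_n\cap\Delta)\cup F_n\cup\{a\}$. If $N_n$ is changed only outside $\Delta$, then by Lemma \ref{trap}:
\begin{itemize}
\item[$(*)$] A thread that leaves an old tip along its $M$-edge stays in $\Delta$ from then on.
\end{itemize}
For $k\le n$ let $D_k$ be the set of ends of even $N_k$-paths from $a$ in $G[W_k\setminus\Delta]$. Note that $D_k\subseteq D_n$.

\begin{assertion}\label{nonadjacent}
No vertex of $D_n$ has a neighbor in a cell of $\Delta$.
\end{assertion}

Suppose that $u\in D_n$ has such a neighbor $w$. There is an old tip $t$, with $M$-partner $s$, and a descending path from $s$ to $w$ that ends with an edge of $N_n$. Together with the edges $ts$ and $wu$ and an even path from $a$ to $u$ avoiding $\Delta$, it forms an $N_n$-augmenting path. Switching along it gives a partial solution on $W_n\cup\{t\}$, whose remainder $\Gamma_n-t$ is unhindered by Lemma \ref{onevertex}.

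In the new matching, exactly one edge leaves each cell of $\Delta$. Every vertex of $S_n\cap\Delta$ is matched to a cell of $\Delta$, except for $s$, which lies on no thread. So a thread from another old tip enters cells only along matching edges, and leaves them only along edges of $M$, which lead to $S_n\cap\Delta$. Thus $(*)$ still holds. No thread from a tip reaches $a$ or another tip, contrary to our assumption.

\begin{assertion}\label{evenvertices}
Let $k\le n$.
\begin{itemize}
\item[(i)] Every vertex of $F_k$ lies in $D_k$ or has a neighbor in $D_k$.
\item[(ii)] Every vertex that is even at stage $k$ lies in $D_k$ or in a cell of $\Delta$.
\end{itemize}
\end{assertion}

We use induction on $k$. Part (i) is vacuous for $k=0$. Assume (i) for $k$. Apply Lemma \ref{edmonds} to $a$ in the graph $G[W_k\setminus\Delta]$, ignoring $B$. This gives a barrier whose cells make up $D_k$, and which contains $F_k\cup\{a\}$ by (i). By Assertion \ref{nonadjacent}, its union with $\Delta\cap U_k$ is a barrier in $G[W_k]$, whose cells are the cells of the two parts. Lemma \ref{trap} now gives (ii).

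If $k<n$, then the exit $z$ chosen at stage $k$ is adjacent to a vertex $u$ that is even at that stage. By (B1), $u$ is in no cell of $U_k$, so $u\in D_k$ by (ii). Hence $z'\in D_{k+1}$, which gives (i) for $k+1$.

\begin{assertion}\label{exits}
No vertex of $B$ is even at stage $n$. Every exit $z$ has an $M$-partner $z'$ in $\Gamma_n$, and $\Gamma_n-z-z'$ is unhindered.
\end{assertion}

By Assertion \ref{evenvertices} and (B1), an even vertex that is in $B$, or is adjacent to an exit, lies in $D_n$. So it is reached from $a$ by an even path avoiding $\Delta$. If it is in $B$, switching along this path gives a partial solution with remainder $\Gamma_n$. By $(*)$ this links $a$ and has no bridges, a contradiction.

For an exit $z$, extend the path to $z$ and switch. We get a partial solution with the unhindered remainder $\Gamma_n-z$. If all its tips are old, $(*)$ gives a contradiction as before. So $z$ has an $M$-partner $z'$ in $\Gamma_n$, and $z'$ is the only new tip.

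Suppose that $\Gamma_n-z-z'$ is hindered. By Lemma \ref{onevertex}, the system $\Gamma_n-z$ has a wave $(U',S',L')$ with $z'\in S'$. Adding it, we again have a partial solution with an unhindered remainder. Each of its tips is an old tip or a tip of $U'$. By Corollary \ref{tips}, the thread of $U'$ from a tip of the second kind ends at a terminal of $\Gamma_n-z$ lying in a cell. This terminal is not $z'$, so it is a terminal of $\Gamma$ or an old tip. In the latter case the thread continues into $\Delta$ and stays there. Once more no thread from a tip reaches $a$ or another tip. This contradiction proves the assertion, and justifies the construction.

Let $W=\bigcup W_n$ and $N=\bigcup N_n$. By the choice of the exits, every neighbor of a vertex that is even at some stage lies in $W$. By Assertion \ref{exits} no such vertex is in $B$. So $a$ is stuck with respect to $N$, and Lemma \ref{edmonds} yields a non-empty barrier $(W^*,S^*,N[W^*])$ in $\Gamma$. Its cells consist of the vertices that are even at some stage.

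Let $R$ be a ray in one of its threads. Then $R$ lies in a thread of $\bigcup U_n$, which is a union of waves in $\Gamma-a-\bigcup F_n$. By Lemma \ref{union}, $R$ enters infinitely many vertices $s\in\bigcup S_n$ along edges of $N$. Consider such an $s$, and any $n$ with $s\in S_n$. Since $U_n$ is admissible, $R$ goes on from $s$ within $U_n$ until it reaches a tip of $U_n$. Hence $s\in\Delta_n$, and by Assertion \ref{evenvertices} it is not even at stage $n$. It follows that $s\in S^*$.

Thus $R$ is ascending in $W^*$. By Lemma \ref{switch}, $\Gamma$ has a non-empty wave. This contradicts its looseness.
\end{proof}

\begin{theorem}\label{safegood}
If $\Gamma$ is countable and good, then every $a\in A$ is an end of an $M$-augmenting path $P$ such that $\Gamma-V(P)$ is good.
\end{theorem}

\begin{proof}
Choose a partial solution $(W,N)$ with a loose remainder and with as few bridges as possible. Suppose that it does not link $a$. Let $t=a$ if $a\notin W$, and otherwise let $t$ be the tip at the end of the thread of $a$. Apply Lemma \ref{safe} to $t$ in $\Gamma-W$. Add the resulting partial solution to $(W,N)$, and then add a wave that makes the remainder loose.

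The new thread of $a$ runs through $t$ to another terminal of $\Gamma-W$. Either it ends at a covered terminal of $\Gamma$, or it continues along a bridge of $(W,N)$. In the second case, Lemma \ref{compose} shows that the number of bridges has decreased, which is impossible.

So $a$ is linked by some partial solution with a loose remainder. Let $P$ be the thread of $a$. The rest of this partial solution shows that $\Gamma-V(P)$ is good.
\end{proof}

\begin{corollary}\label{countable}
Every good countable system is solvable.
\end{corollary}

\begin{proof}
Enumerate $A$. Apply Theorem \ref{safegood} repeatedly to its first remaining vertex, deleting the path each time. Then switch $M$ along all the paths obtained.
\end{proof}

\section{Ladders}

\subsection{Chains of submodels}\label{chains}
In this section $\Gamma$ is tame and $\kappa$ is a regular uncountable cardinal. For the use of elementary submodels in graph theory see \cite{Sou}. Take a large regular $\theta$ and a well-order of $H(\theta)$. Fix a continuous increasing chain $(\fn_\alpha:\alpha<\kappa)$ of elementary submodels of $H(\theta)$ with this order, such that
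\[
\Gamma,\kappa\in\fn_0,\qquad|\fn_\alpha|<\kappa,\qquad\fn_\alpha\cap\kappa\in\kappa,\qquad(\fn_\beta:\beta\le\alpha)\in\fn_{\alpha+1}.
\]
Any prescribed set may be made an element of $\fn_0$. Elements of $\fn_\alpha$ of size less than $\kappa$ are subsets of $\fn_\alpha$. Write $X_\alpha=V\cap\fn_\alpha$. By tameness, every inner component is contained in $X_\alpha$ or avoids it. In particular, $X_\alpha$ is $M$-closed.

A \emph{club} is a closed unbounded subset of $\kappa$. We use Fodor's lemma in the following form: if a finite subset of $X_\delta$ is chosen for stationarily many $\delta$, then the same subset is chosen stationarily often.

By a \emph{subsystem} we mean a system $\Lambda=\Gamma[Z]$ that belongs to some $\fn_\gamma$. We abbreviate $\Lambda[X_\delta\cap Z]$ to $\Lambda[X_\delta]$.

\subsection{The ladder of a loose subsystem}\label{laddersec}
Let $\Lambda\in\fn_\gamma$ be a loose subsystem. We define disjoint sets $U_\alpha,Y_\alpha\subseteq V(\Lambda)$ for $\alpha<\kappa$. Let $(U_\alpha,S_\alpha,N_\alpha)$ be the first wave, in the fixed well-order, of
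\[
\Lambda-\bigcup_{\beta<\alpha}(U_\beta\cup Y_\beta)
\]
whose remainder $\Lambda_\alpha$ is loose. Let $Y_\alpha=X_{\alpha+1}\cap V(\Lambda_\alpha)$. For $\alpha\ge\gamma$, the sequence of the waves up to $U_\alpha$ belongs to $\fn_{\alpha+1}$. Let $N$, $S$ and $Y$ be the unions of the $N_\alpha$, $S_\alpha$ and $Y_\alpha$.

Let $\delta>\gamma$ be a limit ordinal. By Lemma \ref{union}, $U_{\le\delta}=\bigcup_{\alpha\le\delta}U_\alpha$ is a barrier in $\Lambda-\bigcup_{\alpha<\delta}Y_\alpha$, and its infinite threads are ascending rays. The set $X_\delta$ contains every $Y_\alpha$ with $\alpha<\delta$, and avoids $U_\delta$ and $\Lambda_\delta$. Since the waves $U_\alpha$ with $\alpha<\delta$ belong to $\fn_\delta$, we have:

\begin{observation}\label{closed}
$X_\delta$ is $N$-closed, and it contains the base of every cell that it meets.
\end{observation}

Write $W_\delta=U_{\le\delta}\setminus X_\delta$. Then $V(\Lambda)\setminus X_\delta$ is the disjoint union of $W_\delta$ and $V(\Lambda_\delta)$.

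\begin{lemma}\label{ladder}
For all $\delta$ in a club, $N$ covers $W_\delta$, and $(W_\delta,N[W_\delta])$ is a partial solution of $\Lambda-X_\delta$.
\end{lemma}

\begin{proof}
Call a limit ordinal $\delta>\gamma$ \emph{bad} if the barrier $U_{\le\delta}$ has an exposed base or an infinite thread outside $X_\delta$. A barrier has no bridges, so it suffices to show that the set $\Phi$ of bad ordinals is not stationary. Assuming that it is stationary, we find a non-empty wave in $\Lambda$.

For $\delta\in\Phi$ choose, in $\fn_{\delta+1}$, such an exposed base or infinite thread. Let $\Sigma_\delta$ be the set of cells that it meets. Let $\cc_\delta$ be the smallest set of cells that contains $\Sigma_\delta$ and has the following property: if $s\in S\setminus X_\delta$ is adjacent to a member of $\cc_\delta$, then the cell matched to $s$ is in $\cc_\delta$. All these are cells of $U_{\le\delta}$. Their bases are outside $X_\delta$, so by Observation \ref{closed} they avoid $X_\delta$. Let $\partial_\delta$ be the set of their neighbors in $V(\Lambda)\cap X_\delta$. Note that $\partial_\delta\subseteq S\cup Y$.

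Call $v$ \emph{popular} if $v\in\partial_\delta$ for stationarily many $\delta\in\Phi$. By Fodor's lemma, after removing a non-stationary set from $\Phi$ we may assume that all vertices of all the sets $\partial_\delta$ are popular.

Let $\cc=\bigcup_{\delta\in\Phi}\cc_\delta$. Let $S'$ be the set of vertices of $S$ matched to cells in $\cc$, and put
\[
K=\bigcup_{\delta\in\Phi}\partial_\delta\setminus S',\qquad W^*=\bigcup\cc\cup S'\cup K.
\]
All neighbors in $\Lambda$ of cells in $\cc$ lie in $W^*$. To obtain a barrier on $W^*$ it remains to match the vertices of $K$.

Since $|K|\le\kappa$, we can assign to the vertices $v\in K$ distinct ordinals $\delta=\delta(v)\in\Phi$ with $v\in\partial_\delta$. There are distinct cells $C_0,\dots,C_k\in\cc_\delta$ such that $C_0$ is the only one in $\Sigma_\delta$, the vertex of $S$ matched to $C_{i+1}$ is adjacent to $C_i$, and $v$ is adjacent to $C_k$. If $C_0$ is not spare, make it spare by switching along the tail of the chosen thread that starts at its base. Then switch along a descending path through $C_0,\dots,C_k$ to a neighbor of $v$, and match this neighbor to $v$.

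All these choices can be made in $\fn_{\delta+1}$. The vertices involved, apart from $v$, then lie in $X_{\delta+1}\setminus X_\delta$, and the cells involved meet $X_{\delta+1}$ and avoid $X_\delta$. So the changes made for different vertices $v$ concern different cells, and can be made simultaneously. We obtain a non-empty barrier $(W^*,S'\cup K,N^*)$ in $\Lambda$.

A ray in one of its threads has a tail $R$ in one inner component of $\Gamma$. This tail can be taken to avoid $K$, because the $N^*$-edge at $v\in K$ leaves $X_{\delta(v)}$. The component meets at most one of the sets $X_{\delta(v)+1}\setminus X_{\delta(v)}$. The changes made there remove at most a tail of one thread, and are otherwise finite. Hence a tail of $R$ lies in a thread of $\bigcup U_\alpha$, and by Lemma \ref{union} it is ascending. Lemma \ref{switch} now gives a non-empty wave in $\Lambda$, a contradiction.
\end{proof}

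\subsection{Imaginary edges}
We now solve the part of a subsystem inside $X_\delta$. Some vertices will be left uncovered, but only in ones and twos for which there are many later opportunities.

\begin{definition}
A set $e$ of one or two vertices of a subsystem $\Lambda$ is \emph{served at $\delta$} if $e\subseteq X_\delta$, and $e$ can be matched onto a set $I\subseteq V(\Lambda)\setminus X_\delta$ such that $\Lambda-X_\delta-I$ is good. It is a \emph{request} if it is served at stationarily many $\delta$.
\end{definition}

\begin{lemma}\label{slice}
Assume Theorem \ref{hall} for systems with fewer than $\kappa$ vertices. Let $\Lambda$ be a good subsystem. Then for all $\delta$ in a club, $\Lambda-X_\delta$ is good, and there is a family $E$ of disjoint requests in $X_\delta$ such that $\Lambda[X_\delta]-\bigcup E$ is solvable.
\end{lemma}

\begin{proof}
Some $\fn_\gamma$ contains a partial solution of $\Lambda$ with a loose remainder. For $\delta>\gamma$ it splits into partial solutions inside and outside $X_\delta$. So the lemma for the remainder implies the lemma for $\Lambda$, and we may assume that $\Lambda$ is loose. We use the notation of Section \ref{laddersec}, and consider only ordinals in the club of Lemma \ref{ladder}.

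Consider non-trivial $N$-alternating paths in $\Lambda$ that start at a vertex $u\in X_\delta$, leave $X_\delta$ at once, and have all their internal vertices in $W_\delta$. If such a path ends at $v\in X_\delta$, call $\{u,v\}$ a \emph{link at $\delta$}. If it ends in $\Lambda_\delta$, or ends with an edge of $N$ at a vertex of $B\cap W_\delta$, call $\{u\}$ an \emph{escape at $\delta$}. Links and escapes at $\delta$ are served at $\delta$. To see this, switch along the path, and use Lemma \ref{onevertex} if it ends in $\Lambda_\delta$.

Let $\ce$ be the family of sets that are links or escapes at stationarily many ordinals. Its members are requests. By Fodor's lemma, for all $\delta$ in a club, every link and every escape at $\delta$ belongs to $\ce$. Fix such a $\delta$, and form a system $\Lambda^+$ from $\Lambda[X_\delta]$ as follows.
\begin{itemize}
\item For each $\{u\}\in\ce$ in $X_\delta$, add a new vertex of $B$, adjacent only to $u$.
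\item For each two-element set $\{u,v\}\in\ce$ in $X_\delta$, add a path $upqv$, where $p$ and $q$ are new vertices of $A$. We call this path an \emph{imaginary edge}. A matching \emph{uses} it if it contains $up$ and $qv$.
\end{itemize}
The system $\Lambda^+$ is tame and has fewer than $\kappa$ vertices. Given a solution of $\Lambda^+$, we can take for $E$ the sets whose pendant or imaginary edges it uses. So it suffices to prove:

\begin{assertion}
$\Lambda^+$ is unhindered.
\end{assertion}

Suppose not, and take a hindrance $(W^+,S^+,N^+)$ generated by one spare cell, with base $z$. Every vertex of $S^+$ is then adjacent to two different cells. It follows that no new pendant vertex is in $W^+$, and hence:
\begin{itemize}
\item[$(\dagger)$] If $u$ lies in a cell of $W^+$, then $\{u\}$ is not an escape at $\delta$.
\end{itemize}
It also follows that $W^+$ contains both or neither of the vertices $p,q$ of an imaginary edge. If $z=p$, then $qv\in N^+$, and we switch along $pqv$. So we may assume that $z\in X_\delta$.

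Extend $N^+$ by all edges of $M$ and all edges $pq$ that lie in $\Lambda^+-W^+$. Then $z$ is stuck with respect to $N^+$, and every imaginary edge is either used or has $pq\in N^+$. A used imaginary edge has an end in a cell. For otherwise $p$ and $q$ would be two adjacent bases.

Let $e_i$, $i\in J$, be the sets whose imaginary edges are used. Choose distinct ordinals $\delta_i>\delta$ such that $e_i$ is a link at $\delta_i$, and choose paths $Q_i\in\fn_{\delta_i+1}$ that witness this. The interior of $Q_i$ lies in $X_{\delta_i+1}\setminus X_{\delta_i}$, so the paths $Q_i$ are disjoint. By $(\dagger)$, their interiors lie in $W_\delta$. Define a matching in $\Lambda$ by
\[
N^*=N^+[X_\delta]\ \cup\ \Bigl(N[W_\delta]\sd\bigcup_{i\in J}E(Q_i)\Bigr)\ \cup\ M[V(\Lambda_\delta)].
\]
An inner component either lies in $X_\delta$ or meets at most one $Q_i$. So $(V(\Lambda),N^*)$ is admissible. Since $\Lambda$ is unhindered, $z$ is not stuck with respect to $N^*$. Let $R$ be an alternating path from $z$ that shows this, cut off at its first vertex in $\Lambda_\delta$ if it has one.

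Let $J_0$ be the finite set of those $i$ for which $Q_i$ meets $R$. Remove $M[V(\Lambda_\delta)]$ from $N^*$, switch along $R$, and switch back along every $Q_i$ with $i\notin J_0$. Call the resulting matching $L$, and let $L'=L\setminus L[X_\delta]$. The set $L'\sd N[W_\delta]$ is finite. Its vertices of degree one are the vertices of $X_\delta$ covered by $L'$, and possibly the last vertex of $R$. Therefore its paths partition the vertices of $X_\delta$ covered by $L'$ into links at $\delta$ and at most one escape at $\delta$. By the choice of $\delta$, all these sets are in $\ce$.

Extend $L[X_\delta]$ to a matching of $\Lambda^+$ by using the imaginary or pendant edges of these sets and of the sets $e_i$ with $i\notin J_0$, and by taking $pq$ from every other imaginary edge. This matching differs finitely from $N^+$. It covers $z$, and it covers every vertex outside $B$ that is covered by $N^+$. The component of $z$ in the symmetric difference of the two matchings shows that $z$ is not stuck with respect to $N^+$. This contradiction proves the assertion, and with it the lemma.
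\end{proof}

\section{Proof of the solvability theorem}\label{secproof}

\begin{proposition}\label{step}
Let $\kappa$ be regular and uncountable, and assume Theorem \ref{hall} for systems with fewer than $\kappa$ vertices. Let $\Gamma$ be good and tame.
\begin{enumerate}
\item If $|V|=\kappa$, then $\Gamma$ is solvable.
\item If $\kappa=\lambda^+$, then every set $Z$ of at most $\lambda$ vertices is contained in an $M$-closed set $X$ of size at most $\lambda$, such that $\Gamma[X]$ is solvable and $\Gamma-X$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a chain as in Section \ref{chains}. In case (1) we have $\bigcup X_\alpha=V$, and we let $\rho=\kappa$. In case (2) we take $Z\in\fn_0$, and let $\rho=\lambda$. Let $C$ be the club that Lemma \ref{slice} provides for $\Gamma$ itself.

We define a continuous increasing sequence $(\delta_\xi:0<\xi<\rho)$ in $C$. Write $T_0=\emptyset$, and $T_\xi=X_{\delta_\xi}$ for $\xi>0$. Together with the sequence we define finite sets $I_\xi\subseteq T_{\xi+1}\setminus T_\xi$ such that $\Gamma_\xi=\Gamma-T_\xi-I_\xi$ is a good subsystem, and families $E_\xi$ of requests of $\Gamma_\xi$, each enumerated in type at most $\rho$. Fix a map from $\rho$ to $\rho\times\rho$ that takes every value cofinally often. If it sends $\xi$ to $(\eta,i)$, where $\eta<\xi$, and the $i$-th member of $E_\eta$ exists and has not yet been matched, then this member is \emph{due} at step $\xi$.

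If $\xi$ is zero or a limit, let $I_\xi=\emptyset$. At a limit, $\Gamma_\xi$ is good because $C$ is closed.

Given $\Gamma_\xi$, choose $\delta_{\xi+1}$ above the previous ordinals, in $C$ and in the club that Lemma \ref{slice} provides for $\Gamma_\xi$. If a request $e$ is due, choose it so that, in addition, $e$ is served at $\delta_{\xi+1}$. This is possible, since $e$ is served on a stationary set. Lemma \ref{slice} gives $E_\xi$ and a solution $N_\xi$ of
\[
\Gamma[T_{\xi+1}\setminus T_\xi]-I_\xi-\bigcup E_\xi .
\]
If no request is due, let $I_{\xi+1}=\emptyset$. If $e\in E_\eta$ is due, note that $\Gamma_\eta-T_{\xi+1}=\Gamma-T_{\xi+1}$. So we can match $e$ onto a set $I_{\xi+1}$ outside $T_{\xi+1}$ for which $\Gamma_{\xi+1}$ is good. By elementarity we can take $I_{\xi+1}$ in $\fn_{\delta_{\xi+1}+1}$, so that it will lie in $T_{\xi+2}$.

Let $X=\bigcup_{\xi<\rho}T_\xi$. Every request in every $E_\xi$ is eventually matched. The edges used for this, together with the matchings $N_\xi$, form a matching $N$ in $G[X]$ that covers $X\setminus B$. Each inner component in $X$ lies in one of the sets $T_{\xi+1}\setminus T_\xi$, and the edges used for requests join different such sets. So a ray in $M[X]\sd N$ would have a tail in a thread of some $N_\xi$. Hence $N$ is a solution of $\Gamma[X]$.

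In case (1), $X=V$. In case (2), $X=X_\delta$ for $\delta=\sup\delta_\xi\in C$, and so $\Gamma-X$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
We use induction on $\kappa=|V|$. The countable case is Corollary \ref{countable}, and the regular uncountable case is Proposition \ref{step}(1).

Let $\kappa$ be singular, of cofinality $\mu$. Take a continuous increasing sequence of cardinals $(\lambda_i:i<\mu)$ with supremum $\kappa$ and with $\lambda_0\ge\mu$. Write $V=\bigcup_{i<\mu}V_i$, where $|V_i|\le\lambda_i$. By induction on $n<\omega$ we construct $M$-closed sets $X_i^n$ of size at most $\lambda_i$, such that $\Gamma-X_i^n$ is good, and solutions $N_i^n$ of $\Gamma[X_i^n]$. Both will increase with $n$. Each $X_i^n$ is enumerated in type at most $\lambda_i$.

Let $X_i^0=\emptyset$. Since $\lambda_i^+<\kappa$, we may apply Proposition \ref{step}(2) to $\Gamma-X_i^n$ and extend $X_i^n$ and $N_i^n$. We do this so that $X_i^{n+1}$ contains:
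\begin{itemize}
\item[(a)] $V_i$, and $X_j^n$ for all $j\le i$;
\item[(b)] the $N_j^n$-partners of the vertices of $X_i^n$, for all $j<\mu$;
\item[(c)] the elements of index less than $\lambda_i$ in $X_j^n$, for all $j<\mu$.
\end{itemize}
Let $X_i=\bigcup_nX_i^n$ and $N_i=\bigcup_nN_i^n$. Then $N_i$ is a solution of $\Gamma[X_i]$. By (a), the sets $X_i$ increase and exhaust $V$. By (c) and the continuity of $(\lambda_i)$, we have $X_i=\bigcup_{j<i}X_j$ for limit $i$. By (b), each $X_i$ is $N_j$-closed for every $j$.

Thus $X_0$ and the sets $X_{i+1}\setminus X_i$ partition $V$ into $M$-closed sets, on which $N_0$ and the matchings $N_{i+1}$, respectively, induce solutions. Their union is a solution of $\Gamma$.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{allgraphs}.

\section{Open problems}

The main question left is whether the rays in Theorem \ref{allgraphs} can be avoided altogether.

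\begin{conjecture}\label{conj}
For every matching $M$ in any graph there is a strongly maximal matching $N$ such that all components of $M\sd N$ are finite.
\end{conjecture}

For bipartite graphs this is Theorem \ref{menger}. Our derivation of Theorem \ref{main} shows that the conjecture would make the hypothesis on heavy vertices unnecessary, both there and in Corollary \ref{applications}.

In the proof of Theorem \ref{menger}, the decisive step was the safe linking of one point in uncountable digraphs. In our Lemma \ref{safe}, countability ensures that only finitely many edges of $M$ are set aside at any stage. After infinitely many stages spare cells may appear, and the argument of Assertion \ref{exits} no longer produces partial solutions.

\begin{problem}
Does Lemma \ref{safe} hold for uncountable systems that are not tame?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A84} R. Aharoni, K\"onig's duality theorem for infinite bipartite graphs, \emph{J. London Math. Soc.} (2) 29 (1984), 1--12.

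\bibitem{A87} R. Aharoni, Menger's theorem for countable graphs, \emph{J. Combin. Theory Ser. B} 43 (1987), 303--313.

\bibitem{A88} R. Aharoni, Matchings in infinite graphs, \emph{J. Combin. Theory Ser. B} 44 (1988), 87--125.

\bibitem{AB} R. Aharoni and E. Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.

\bibitem{ABGS} R. Aharoni, E. Berger, A. Georgakopoulos and P. Spr\"ussel, Strongly maximal matchings in infinite weighted graphs, \emph{Electron. J. Combin.} 15 (2008), R136.

\bibitem{ANS} R. Aharoni, C. St. J. A. Nash-Williams and S. Shelah, A general criterion for the existence of transversals, \emph{Proc. London Math. Soc.} (3) 47 (1983), 43--68.

\bibitem{BGGJR} N. Bowler, E. Ghorbani, F. Gut, R. W. Jacobs and F. Reich, Menger's theorem in bidirected graphs, arXiv:2306.01921.

\bibitem{Edm} J. Edmonds, Paths, trees, and flowers, \emph{Canad. J. Math.} 17 (1965), 449--467.

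\bibitem{Gal} T. Gallai, Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 12 (1961), 131--173.

\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

\bibitem{Joo} A. Jo\'o, The Lov\'asz--Cherkassky theorem in countable graphs, arXiv:2102.04203.

\bibitem{Kri} M. Kriesell, Disjoint $A$-paths in digraphs, \emph{J. Combin. Theory Ser. B} 95 (2005), 168--172.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland, Amsterdam, 1986.

\bibitem{Nic} J. K. Nickel, Disjoint $X$-paths in bidirected graphs, arXiv:2502.19835.

\bibitem{PS} K.-P. Podewski and K. Steffens, Injective choice functions for countable families, \emph{J. Combin. Theory Ser. B} 21 (1976), 40--46.

\bibitem{She} S. Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, \emph{Israel J. Math.} 21 (1975), 319--349.

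\bibitem{Sou} L. Soukup, Elementary submodels in infinite combinatorics, \emph{Discrete Math.} 311 (2011), 1585--1598.

\bibitem{Ste} K. Steffens, Matchings in countable graphs, \emph{Canad. J. Math.} 29 (1977), 165--168.

\end{thebibliography}

\end{document}
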